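\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Tr{{\rm Tr\,}}
\def\H{{\cal H}}
\def\Det{{\rm Det}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\SN{{\cal S}_N}
\def\sgn{{\rm sgn}}
\def\supp{{\rm supp\,}}
\def\E{{\rm E}}
\def\eps{\varepsilon}

\begin{document}
\title{A Short Derivation of the Random Point Fields\\
       for Para-Particles of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Tamura and Ito showed that the ideal gas of para-fermions, or of low density
para-bosons, of order $p$ tends in the thermodynamic limit to the superposition
of $p$ independent fermion or boson point fields. We give a short proof which
covers both statistics at once and requires no asymptotic evaluation of
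partition functions.
\end{abstract}

\section{Introduction}

Why should a gas of para-particles of order $p$ look like a mixture of $p$
ordinary gases? We show that this follows from the positivity of immanants,
together with translation invariance and the decay of correlations in the
mixture.

In \cite{TI1}, Tamura and Ito obtained the fermion and boson point fields as
thermodynamic limits of canonical ensembles, and did the same for
para-particles of order 2. They treated order 3 in \cite{TI2} and every order
in \cite{TI3}. The limits are the fields with $\alpha=\pm1/p$ of Shirai and
Takahashi \cite{ST03}. The result of \cite{TI3}, which is stated precisely in
Theorems \ref{fthm} and \ref{bthm} below, is the following.

\medskip

\noindent
{\bf Theorem} {\sl Let $p\in\N$. In the thermodynamic limit, the positions of
free para-fermions (resp.\ low density para-bosons) of order $p$ have the law
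of the union of $p$ independent fermion (resp.\ boson) point fields.}

\medskip

The proof in \cite{TI3} is the only one that we know of. It writes the
contribution of each Young frame as a $p$-fold contour integral and applies the
saddle point method. A Vandermonde factor vanishes at the saddle point, so the
expansion is carried to an order that grows with $p$ before it is summed over
the frames. The saddle points with and without the test function are then
compared by means of operator estimates from \cite{TI1}.

None of these steps occurs here. We observe that the law of $N$ para-particles
is at most $CN^{p^2+2}$ times the law of a grand canonical mixture of $p$
ordinary gases. In the mixture, the average of many distant translates of a
local observable is so well concentrated that such a factor does no harm.

The passage from a bound of this kind to the equality of local expectations is
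not new. Tasaki \cite{T}, simplifying work of Brand\~ao and Cramer \cite{BC},
used it with the second moment to compare the canonical and microcanonical
ensembles of spin systems. We follow that scheme with a moment of high order,
which makes the exponent of $N$ irrelevant. The algebraic ingredients are also
known. Immanants of nonnegative definite matrices are nonnegative by a theorem
of Schur \cite{Sc}, and the expansion of $\alpha$-permanents into immanants is
found, e.g., in \cite{Cr}. The relation between para-statistics and internal
degrees of freedom is classical \cite{DHR}. Our contribution is the resulting
bound on the para-particle gas (Lemma \ref{dom}) and the proof built on it.

Sect.~2 collects what we need about the symmetric group. The point fields are
defined and the theorems are stated in Sect.~3. Sect.~4 contains the proof,
and Sect.~5 comments on its scope.

\section{Brief review of Characters and Immanants}

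The facts on representations used here are standard \cite{Ma,Sa}. For a Young
frame $\lambda$ with $N$ boxes, let $\chi_\lambda$ be the corresponding
irreducible character of the symmetric group $\SN$, and let $\lambda'$ be the
transposed frame. We write $M_p^N$ for the set of frames with $N$ boxes and at
most $p$ rows, and $\nu(\sigma)$ for the number of cycles of $\sigma\in\SN$.
Throughout the paper we put
\[
  \eps=-1,\ \ \lambda^\eps=\lambda' \ \mbox{ for para-fermions},\qquad
  \eps=+1,\ \ \lambda^\eps=\lambda \ \mbox{ for para-bosons}.
\]
Since $\chi_{\lambda'}=\sgn\cdot\chi_\lambda$, we have
$\chi_{\lambda^\eps}(\sigma)=\eps^{N-\nu(\sigma)}\chi_\lambda(\sigma)$ in both
cases.

For a Hilbert space $\H$, let $U$ be the unitary representation of $\SN$ on
$\otimes^N\H$ which permutes the factors, extended linearly to $\C[\SN]$. The
element
\[
   \pi_\lambda=\frac1{N!}\sum_{\sigma\in\SN}\chi_\lambda(\sigma)\sigma
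\]
acts as the scalar $1/\chi_\lambda({\rm id})$ in the irreducible representation
$\lambda$ and as $0$ in the others. In particular $U(\pi_\lambda)\geqslant0$.

Choose a tableau on each frame $\lambda$. Let $a_\lambda$ be its normalized row
symmetrizer and $e_\lambda=a_\lambda e_\lambda$ its idempotent Young
symmetrizer. Then $d_\lambda=e_\lambda a_\lambda$, which is called $d(T)$ in
\cite{TI3}, is a self-adjoint idempotent with
$\chi_\mu(d_\lambda)=\chi_\mu(e_\lambda)=\delta_{\mu\lambda}$. By Schur's lemma,
the average of $\tau d_\lambda\tau^{-1}$ over $\tau\in\SN$ is $\pi_\lambda$.
Hence
\begin{equation}
   \Tr[(\otimes^NA)U(d_\lambda)]=\Tr[(\otimes^NA)U(\pi_\lambda)]
\label{tr}
\end{equation}
for every trace class operator $A$ on $\H$.

The immanant of an $N\times N$ matrix $A$ is
$\det_\lambda A=\sum_{\sigma}\chi_\lambda(\sigma)\prod_iA_{i\sigma(i)}$. We
shall compare the two quantities
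\[
   W(A)=\sum_{\lambda\in M_p^N}{\det}_{\lambda^\eps}A,\qquad
   D(A)=\sum_{\sigma\in\SN}\eps^{N-\nu(\sigma)}p^{\nu(\sigma)}
        \prod_{i=1}^NA_{i\sigma(i)}.
\]

\begin{lem}\label{imm}
If the $N\times N$ matrix $A$ is nonnegative definite, then
\[
   0\leqslant W(A)\leqslant D(A)\leqslant (N+1)^{p^2}\,W(A).
\]
\end{lem}

\noindent{\sl Proof : }
Write $A_{ij}=(u_i,u_j)$ as a Gram matrix and put
$u=u_1\otimes\cdots\otimes u_N$. Then
$\det_\lambda A=N!\,(u,U(\pi_\lambda)u)\geqslant0$ for every frame $\lambda$.

The character of $\SN$ on $\otimes^N\C^p$ is $p^{\nu(\sigma)}$. Its
Schur--Weyl decomposition reads
\[
   p^{\nu(\sigma)}=\sum_{\lambda\in M_p^N}m_\lambda\chi_\lambda(\sigma),
\]
where $m_\lambda$ is the number of semistandard tableaux on $\lambda$ with
entries in $\{1,\dots,p\}$ \cite[I.5, I.7]{Ma}. Thus
$D(A)=\sum_{\lambda\in M_p^N}m_\lambda\det_{\lambda^\eps}A$. Filling the $i$-th
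row with $i$ shows that $m_\lambda\geqslant1$. A semistandard tableau is
determined by the number of times each entry occurs in each row, so
$m_\lambda\leqslant(N+1)^{p^2}$. \hfill$\Box$

\section{Para-particle Gases and their Point Fields}

We regard the box $\Lambda_L=[-L/2,L/2]^d$ as a torus. Let $\triangle_L$ be the
periodic Laplacian on $\H_L=L^2(\Lambda_L)$, fix $\beta>0$, and put
$G_L=e^{\beta\triangle_L}$. The corresponding operator on $L^2(\R^d)$ is
$G=e^{\beta\triangle}$.

As in \cite{TI3}, the states of $N$ para-particles of order $p$ form the range
of the projection $P=\sum_{\lambda\in M_p^N}U(d_{\lambda^\eps})$ on
$\otimes^N\H_L$. In the canonical ensemble, their positions form a random point
field $\xi=\sum_i\delta_{x_i}$ with generating functional
\begin{equation}
   \E_{L,N}\big[e^{-\langle f,\xi\rangle}\big]
   =\frac{\Tr[(\otimes^N\tilde G_L)P]}{\Tr[(\otimes^NG_L)P]},
   \qquad \tilde G_L=G_L^{1/2}e^{-f}G_L^{1/2}.
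\label{def}
\end{equation}
Here $f\geqslant0$ is continuous and $\langle f,\xi\rangle=\sum_if(x_i)$. For
${\bf x}=(x_1,\dots,x_n)$, let $G_L[{\bf x}]$ denote the nonnegative definite
matrix $\{G_L(x_i,x_j)\}_{1\leqslant i,j\leqslant n}$.

\begin{lem}\label{dens}
The field {\rm(\ref{def})} consists of $N$ points whose joint density is
proportional to $W(G_L[{\bf x}])$. In particular, it is invariant under the
translations of the torus.
\end{lem}

\noindent{\sl Proof : }
For $\sigma\in\SN$ we have
\begin{equation}
   \Tr[(\otimes^N\tilde G_L)U(\sigma)]
   =\int_{\Lambda_L^N}\prod_{i=1}^Ne^{-f(x_i)}G_L(x_i,x_{\sigma(i)})\,d{\bf x},
\label{cyc}
\end{equation}
because both sides equal the product of $\Tr(e^{-f}G_L)^{\ell}$ over the cycle
lengths $\ell$ of $\sigma$. By (\ref{tr}), the numerator of (\ref{def}) is
therefore $(N!)^{-1}\int e^{-\sum_if(x_i)}W(G_L[{\bf x}])\,d{\bf x}$, and the
denominator is the case $f=0$. Finally, $G_L(x,y)$ depends only on $x-y$.
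\hfill$\Box$

\medskip

The thermodynamic limit is taken along any sequence $L=L_N$ such that
\begin{equation}
   N\to\infty,\qquad N/L^d\to\rho\in(0,\infty).
\label{tdl}
\end{equation}
We view the finite fields as fields on $\R^d$. In the two theorems, $f$ ranges
over the nonnegative continuous functions on $\R^d$ with compact support.

\subsection{Para-fermions of Order $p$}

\begin{thm}[\cite{TI3}]\label{fthm}
Let $\eps=-1$, and let $r_*\in(0,\infty)$ be the unique solution of
\[
   \frac\rho p=\int_{\R^d}\frac{dk}{(2\pi)^d}\,
   \frac{r_*e^{-\beta|k|^2}}{1+r_*e^{-\beta|k|^2}}.
\]
Under {\rm(\ref{tdl})}, the fields {\rm(\ref{def})} converge weakly to the
field with generating functional
\[
   \Det\big[1-\sqrt{1-e^{-f}}\,r_*G(1+r_*G)^{-1}\sqrt{1-e^{-f}}\big]^{p}.
\]
\end{thm}

\subsection{Para-bosons of Order $p$}

\begin{thm}[\cite{TI3}]\label{bthm}
Let $\eps=+1$ and suppose that
\[
   \frac\rho p<\rho_c=\int_{\R^d}\frac{dk}{(2\pi)^d}\,
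   \frac{e^{-\beta|k|^2}}{1-e^{-\beta|k|^2}}\in(0,\infty].
\]
Let $r_*\in(0,1)$ be the unique solution of
\[
   \frac\rho p=\int_{\R^d}\frac{dk}{(2\pi)^d}\,
   \frac{r_*e^{-\beta|k|^2}}{1-r_*e^{-\beta|k|^2}}.
\]
Under {\rm(\ref{tdl})}, the fields {\rm(\ref{def})} converge weakly to the
field with generating functional
\[
   \Det\big[1+\sqrt{1-e^{-f}}\,r_*G(1-r_*G)^{-1}\sqrt{1-e^{-f}}\big]^{-p}.
\]
\end{thm}

\noindent{\sl Remark : }
With the exponent $\pm p$ replaced by $\pm1$, these are the generating
functionals of the usual fermion and boson point fields of density $\rho/p$,
whose existence is shown in \cite{ST03}. Generating functionals multiply under
independent superposition. So the limit fields exist and are the $p$-fold
convolutions described in the Introduction.

\section{Proof of Theorems \ref{fthm} and \ref{bthm}}

Convergence of the generating functionals of point fields, for every continuous
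$f\geqslant0$ with compact support, implies weak convergence
\cite[Sect.~11.1]{DV}. We prove the former for both signs of $\eps$ together.
Below, $N$ is large and all constants are independent of $N$.

\subsection{The grand canonical mixture}

Let $I=(0,\infty)$ if $\eps=-1$, and $I=(0,1)$ if $\eps=+1$. For $r\in I$ put
\[
   \kappa_r(u)=\int_{\R^d}\frac{dk}{(2\pi)^d}\,
   \frac{re^{-\beta|k|^2}\,e^{ik\cdot u}}{1-\eps re^{-\beta|k|^2}},
   \qquad K_{L,r}=rG_L(1-\eps rG_L)^{-1}.
\]
Then $\kappa_r(x-y)$ is the kernel of $rG(1-\eps rG)^{-1}$, and Poisson
summation gives $K_{L,r}(x,y)=\sum_{n\in\Z^d}\kappa_r(x-y+nL)$. Being the
Fourier transform of a Schwartz function, $\kappa_r$ is a Schwartz function, and
it depends continuously on $r\in I$ in the Schwartz topology. Let
$u\in\Lambda_L$ be congruent to $x-y$, so that $|u|$ is the distance between
$x$ and $y$ on the torus. As $|u+nL|\geqslant L|n|_\infty/2$, we get for every
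$a>0$
\begin{equation}
   K_{L,r}(x,y)=\kappa_r(u)+O(L^{-a}),\qquad
   |K_{L,r}(x,y)|\leqslant C_a(1+|u|)^{-a},
\label{ker}
\end{equation}
uniformly in $x$, $y$, $L\geqslant1$ and $r$ in compact subsets of $I$.

The function $r\mapsto\Tr K_{L,r}$ increases continuously from $0$ to $\infty$
on $I$. Define $r=r_N$ by $p\,\Tr K_{L,r}=N$, and write $K=K_{L,r_N}$. By
(\ref{ker}), the increasing functions $r\mapsto L^{-d}\,\Tr K_{L,r}$ converge
pointwise to $\kappa_r(0)$. This limit is strictly increasing and equals
$\rho/p$ at $r_*\in I$. Hence $r_N\to r_*$.

Let $Q$ be the law of the point field on $\Lambda_L$ which gives to $n$-point
configurations the weight $r^nD(G_L[{\bf x}])\,d{\bf x}/n!$ for
$n=0,1,2,\dots$, normalized to total mass one. (The weight for $n=0$ is $1$.)
The weights are nonnegative by Lemma \ref{imm}, and they are translation
invariant. They are summed by Vere-Jones' formula
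\[
   \Det[1-\eps A]^{-\eps p}=\sum_{n=0}^\infty\frac1{n!}
   \sum_{\sigma\in{\cal S}_n}\eps^{n-\nu(\sigma)}p^{\nu(\sigma)}
   \Tr[(\otimes^nA)U(\sigma)],
\]
which holds for trace class $A$, provided that $\|A\|<1$ when $\eps=+1$
(\cite{VJ}, \cite[Theorem 2.4]{ST03}). Put $\phi=1-e^{-f}$, so that
$\tilde G_L=G_L-G_L^{1/2}\phi\,G_L^{1/2}$. From (\ref{cyc}) and the cyclicity
of the determinant we obtain
\begin{equation}
   \E_Q\big[e^{-\langle f,\xi\rangle}\big]
   =\bigg(\frac{\Det[1-\eps r\tilde G_L]}{\Det[1-\eps rG_L]}\bigg)^{-\eps p}
   =\Det\big[1+\eps\sqrt\phi\,K\sqrt\phi\,\big]^{-\eps p}.
\label{lap}
\end{equation}

\subsection{Comparison of the para-particle gas with the mixture}

\begin{lem}\label{dom}
There is a constant $C$ such that
$\E_{L,N}[F]\leqslant CN^{p^2+2}\,\E_Q[F]$ for every measurable function
$F\geqslant0$ of the configuration.
\end{lem}

\noindent{\sl Proof : }
Let $\cal N$ be the total number of points and put $q=Q({\cal N}=N)$. Given
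${\cal N}=N$, the points of $Q$ have the joint density $D/\int D$, where
$D=D(G_L[{\bf x}])$. By Lemmas \ref{dens} and \ref{imm}, the para-particles
have the density $W/\int W\leqslant(N+1)^{p^2}D/\int D$. Therefore
\[
   \E_{L,N}[F]\leqslant(N+1)^{p^2}\,\E_Q[F\,|\,{\cal N}=N]
   \leqslant(N+1)^{p^2}q^{-1}\,\E_Q[F],
\]
and it remains to show that $q^{-1}=O(N^2)$.

Taking $f$ constant in (\ref{lap}) gives
$\E_Q[z^{\cal N}]=\prod_j(1+\eps(1-z)k_j)^{-\eps p}$ for $0<z\leqslant1$, where
the $k_j$ are the eigenvalues of $K$. Thus $\cal N$ is distributed as a sum of
independent Bernoulli ($\eps=-1$) or geometric ($\eps=+1$) variables. Its mean
is $p\,\Tr K=N$, and its variance is
\[
   v=p\sum_jk_j(1+\eps k_j)\leqslant N(1+\|K\|)=O(N).
\]
Bernoulli and geometric laws are log-concave, and convolutions of log-concave
laws on $\Z$ are log-concave \cite{KG}. So the partial sums have unimodal laws,
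and hence so does their limit $\cal N$. Consequently, for a suitable choice of
sign, $X=\pm({\cal N}-N)$ satisfies $Q(X=j)\leqslant q$ for all $j\geqslant1$.
As $X$ is an integer with mean zero, we have for every $R\in\N$
\[
   1-q\leqslant\E_Q|X|=2\,\E_Q[\max(X,0)]
   \leqslant2q\sum_{j=1}^Rj+\frac{2v}R .
\]
The choice $R=\lceil4v\rceil$ yields $q^{-1}\leqslant2(R^2+R+1)=O(N^2)$.
\hfill$\Box$

\subsection{Local behaviour of the mixture}

\begin{lem}\label{mix}
{\rm(i)} For every continuous $f\geqslant0$ with compact support in $\R^d$,
the functional $\E_Q[e^{-\langle f,\xi\rangle}]$ converges to the limit given in
Theorem \ref{fthm} or \ref{bthm}.

\noindent
{\rm(ii)} For all $a,V>0$ there is a constant $C$ with the following property.
If $f,h\geqslant0$ are continuous on the torus, and their supports have total
volume at most $V$ and distance at least $R>0$, then
\[
   \Big|\E_Q\big[e^{-\langle f+h,\xi\rangle}\big]
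   -\E_Q\big[e^{-\langle f,\xi\rangle}\big]\,
    \E_Q\big[e^{-\langle h,\xi\rangle}\big]\Big|\leqslant CR^{-a}.
\]
\end{lem}

\noindent{\sl Proof : }
Both parts follow from one standard estimate (cf.\ \cite[Sect.~3.4]{AGZ}). Let
$0\leqslant\phi\leqslant1$ be continuous and supported in a compact set $S$ of
volume at most $V$. Let $A$ and $B$ be continuous nonnegative definite kernels
on $S$, both bounded by $b$. Fredholm's expansion is
\[
   \Det\big[1+\eps\sqrt\phi\,A\sqrt\phi\,\big]
   =\sum_{n=0}^\infty\frac{\eps^n}{n!}\int_{S^n}
   \det\{A(x_i,x_j)\}\prod_{i=1}^n\phi(x_i)\,d{\bf x}.
\]
Replace the rows of $\{A(x_i,x_j)\}$ by those of $\{B(x_i,x_j)\}$ one at a
time. By Hadamard's inequality, each step changes the determinant by at most
$n^{n/2}b^{n-1}\sup|A-B|$. Since
$\sum_{n\geqslant1}n^{1+n/2}b^{n-1}V^n/n!$ converges,
\begin{equation}
   \Big|\Det\big[1+\eps\sqrt\phi\,A\sqrt\phi\,\big]
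       -\Det\big[1+\eps\sqrt\phi\,B\sqrt\phi\,\big]\Big|
   \leqslant C_{b,V}\sup_{S\times S}|A-B|.
\label{lip}
\end{equation}
We apply this with $A=K$, which is bounded uniformly in $N$ by (\ref{ker}). The
determinants below lie in $[0,1]$ if $\eps=-1$, and in $[1,\infty)$ if
$\eps=+1$. The map $t\mapsto t^{-\eps p}$ is Lipschitz on the relevant
interval, so (\ref{lip}) carries over to the powers that appear in
(\ref{lap}).

For (i), take $\phi=1-e^{-f}$, $S=\supp f$ and $B(x,y)=\kappa_{r_*}(x-y)$. Then
$\sup_{S\times S}|K-B|\to0$ by (\ref{ker}) and $r_N\to r_*$.

For (ii), take $\phi=1-e^{-f-h}$ and $S=\supp f\cup\supp h$. Let $B(x,y)$ be
$K(x,y)$ if $x$ and $y$ lie in the same one of the two supports, and $0$
otherwise. Then $\sqrt\phi\,B\sqrt\phi$ is a direct sum, so its determinant is
the product of the determinants in (\ref{lap}) for $f$ and for $h$. Moreover
$\sup_{S\times S}|K-B|\leqslant C_aR^{-a}$ by (\ref{ker}). \hfill$\Box$

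\subsection{Averaging over translates}

Fix a continuous $f\geqslant0$ with compact support, and put
$m=\E_Q[e^{-\langle f,\xi\rangle}]$. By Lemma \ref{mix}(i), it suffices to show
that $\E_{L,N}[e^{-\langle f,\xi\rangle}]-m\to0$.

Let $M=\lfloor\sqrt L\rfloor$. For $j=1,\dots,M$, let $f_j$ be the translate of
$f$ by $(jL/M,0,\dots,0)$ on the torus. For large $N$, the supports of the
$f_j$ are at mutual distance at least $M/2$. Put
\[
   Y_j=e^{-\langle f_j,\xi\rangle}-m,\qquad Y=\frac1M\sum_{j=1}^MY_j .
\]
Clearly $|Y_j|\leqslant1$. Both fields are translation invariant, so
\[
   \E_Q[Y_j]=0,\qquad
   \E_{L,N}[Y]=\E_{L,N}\big[e^{-\langle f,\xi\rangle}\big]-m .
\]

For each fixed $s\in\N$, we claim that
\begin{equation}
   \E_Q[Y^{2s}]=M^{-2s}\sum_{j_1,\dots,j_{2s}}\E_Q[Y_{j_1}\cdots Y_{j_{2s}}]
   =O(M^{-s}).
\label{mom}
\end{equation}
The terms are counted as for a sum of independent variables. If no index occurs
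exactly once, then $j_1,\dots,j_{2s}$ take at most $s$ distinct values. There
are at most $s^{2s}M^s$ such terms, each bounded by $1$.

Suppose instead that some index $j$ occurs exactly once. The product of the
other factors is a sum of $2^{2s-1}$ terms
$\pm m^\ell e^{-\langle h,\xi\rangle}$, where $0\leqslant m\leqslant1$ and $h$
is a sum of at most $2s-1$ translates $f_i$ with $i\ne j$. Lemma \ref{mix}(ii),
with $a=s$, $R=M/2$ and $V=2s\,|\supp f|$, gives
$\E_Q[Y_je^{-\langle h,\xi\rangle}]=O(M^{-s})$ uniformly in the indices. So each
of these terms of (\ref{mom}) is $O(M^{-s})$, and there are at most $M^{2s}$ of
them. This proves (\ref{mom}).

Jensen's inequality, Lemma \ref{dom} and (\ref{mom}) now give
\[
   \Big|\E_{L,N}\big[e^{-\langle f,\xi\rangle}\big]-m\Big|^{2s}
   \leqslant\E_{L,N}[Y^{2s}]
   \leqslant CN^{p^2+2}\,\E_Q[Y^{2s}]
   =O\big(N^{p^2+2}M^{-s}\big).
\]
Since $N=O(M^{2d})$, the right-hand side tends to $0$ once we choose
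$s>2d(p^2+2)$. Theorems \ref{fthm} and \ref{bthm} are proved. \hfill$\Box$

\section{Discussion}

The proof uses only two properties of the para-particle gas: it is translation
invariant, and it is dominated by $Q$ up to a power of $N$. Both persist if each
frame $\lambda\in M_p^N$ is counted with a weight $w_\lambda\in[1,N^c]$ for some
fixed $c$. The limit is thus the same for all such weights. The choice
$w_\lambda=1$ is para-statistics, and $w_\lambda=m_\lambda$ is the canonical gas
of ordinary particles with $p$ internal states.

The periodic boundary conditions, which are those of \cite{TI3}, are essential
for the averaging in Sect.~4.4. The low density condition for para-bosons serves
only to keep $r_N$ in a compact subset of $(0,1)$. When $\rho\geqslant p\rho_c$,
the uniform decay in (\ref{ker}) is lost. That regime lies outside the theorem
and is not treated here.

\end{document}
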